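\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\li}{li}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Sharp Estimates for Rough Numbers in Arbitrary Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $h\ge y>1$ and $u:=\log h/\log y$, let $E^+(h,y)$ and $E^-(h,y)$ be the largest excess and the largest deficit, relative to $h\prod_{p\le y}(1-1/p)$, of $y$-rough numbers in an interval of length $h$. In the range $(\log h)^C\le y\le\exp(C^{-1}\sqrt{\log h})$, sieve methods bound both quantities by about $h\rho(u)$, and for general sequences this cannot be improved. We show that intervals obey a stronger bound throughout this range. If also $\log y\le c(\log\log h)^3$, we prove that
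\[E^{\pm}(h,y)=h\sup_{v\ge u}\left|\omega(v)-e^{-\gamma}\right|\exp\left(O(u^{3/5})\right),\]
so that the extremes are governed by Buchstab's function $\omega$. The main step is an inverse theorem: an interval with a large error term must start at an integer congruent to a rational number of small height modulo most of the sifting primes. We use the recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}
An integer is called \emph{$y$-rough} if it has no prime divisor $p\le y$, and $\Phi(x,y)$ counts the $y$-rough numbers in $[1,x]$. Write $P(y):=\prod_{p\le y}p$ and $Q(y):=\prod_{p\le y}(1-1/p)$. For integers $x\ge0$ and $h\ge y$ we put $u:=\log h/\log y$ and
\[E(x,h,y):=\Phi(x+h,y)-\Phi(x,y)-hQ(y).\]
Legendre's form of the sieve of Eratosthenes states that
\begin{equation}\label{Equ:Legendre}
E(x,h,y)=\sum_{d\mid P(y)}\mu(d)\left(\left\{\frac xd\right\}-\left\{\frac{x+h}{d}\right\}\right).
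\end{equation}
We are concerned with the extreme values
\[E^{\pm}(h,y):=\max_{x\ge0}\,\left(\pm E(x,h,y)\right).\]
By the Chinese Remainder Theorem, they describe the most and the fewest integers that can remain in $[1,h]$ after one residue class has been removed modulo each prime $p\le y$.

The initial interval is well understood. Buchstab \cite{Bu} proved that $\Phi(h,y)\sim\omega(u)h/\log y$ for fixed $u>1$, where $\omega$ is the continuous function with $u\omega(u)=1$ on $[1,2]$ and $(u\omega(u))'=\omega(u-1)$ for $u>2$. De Bruijn \cite{Br} gave a uniform approximation, which Fan \cite{F} made numerically explicit. Sharper forms for large $u$ can be found in \cite[Chapter III.6]{T}. By these results, the relative error for intervals near the origin is measured by
\[W(u):=\sup_{v\ge u}\left|\omega(v)-e^{-\gamma}\right|.\]
Hildebrand \cite{H} showed that
\begin{equation}\label{Equ:W}
W(u)=\rho(u)\exp\left(-\left(\frac{\pi^2}{2}+o(1)\right)\frac{u}{\log^2u}\right)
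\end{equation}
as $u\to\infty$, where $\rho$ is the Dickman function. Lower bounds for $E^\pm(h,y)$ coming from such intervals underlie Maier's theorem \cite{M} on primes in short intervals and its extensions \cite{HM,GS,MS}.

For an arbitrary interval one turns to the linear sieve \cite{JR}. For fixed $u\ge2$, it confines the ratio of $\Phi(x+h,y)-\Phi(x,y)$ to $hQ(y)$ asymptotically between the two values
\begin{equation}\label{Equ:JR}
e^{\gamma}\left(\omega(u)\pm\frac{\rho(u-1)}{u}\right).
\end{equation}
The term involving $\rho$ is due to the parity phenomenon, and by (\ref{Equ:W}) it is much larger than $W(u)$ when $u$ is large. It cannot be removed for general sequences. Selberg asked whether the best bounds for intervals behave significantly differently from those for general sequences (see \cite[Section 1]{G}). Granville \cite{G} showed that intervals would attain both values in (\ref{Equ:JR}) if there were infinitely many Siegel zeros. That obstruction has now been removed: it is proved in \cite{O2} that
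\begin{equation}\label{Equ:QRH}
L(w,\chi)\ne0\quad\text{for }\Re w>7/8\text{ and every Dirichlet character }\chi.
\end{equation}
See also \cite{RH} for an account of the subsequent proof of the Riemann Hypothesis for these functions. We use only (\ref{Equ:QRH}), and all our theorems rest on it.

The zeros of $L$-functions, however, control only those $x$ which are congruent modulo the sifting primes to a rational number of small height. A general $x$ may be as large as $e^{(1+o(1))y}$, which is beyond the reach of the classical methods for estimating the fractional parts in (\ref{Equ:Legendre}). The closest earlier work on this difficulty is the quadratic bound for Jacobsthal's function in \cite{O1}. There an inverse estimate, proved by polynomial interpolation and the larger sieve, aligns discrepant progressions with rational numbers, and a power of $\log y$ is gained in the length of the interval at the sifting limit $u=2$. We adopt the idea of alignment with a rational number, but our range, our inverse theorem and its proof are different.

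We shall work in the range
\begin{equation}\label{Equ:range}
(\log h)^C\le y\le\exp\left(C^{-1}\sqrt{\log h}\right).
\end{equation}
Here the best possible error term for general sequences with remainders bounded by $1$ is $h\rho(u)u^{O(1)}$; see Remark \ref{rmk:general}. In Section \ref{S:Lower} we obtain lower bounds for $E^\pm(h,y)$ from a version of de Bruijn's approximation. In Section \ref{S:Inverse} we prove an inverse theorem for the exponential sums attached to (\ref{Equ:Legendre}), with no restriction on the size of $x$, and in Section \ref{S:Deduction} we convert it into upper bounds. The outcome is the following theorem, which answers Selberg's question affirmatively in the range (\ref{Equ:range}).

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all sufficiently large $h$ and all $y$ satisfying \eqref{Equ:range}, we have
\[hW(u)u^{-O(1)}\le E^{\pm}(h,y)\le hW(u)\exp\left(u^{3/5}\right)+h\rho(u)\exp\left(-c\,\frac{u\log u}{\log y}\right).\]
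\end{thm}

The upper bound is the new assertion. In the lower part of the range, which includes $y=(\log h)^A$ for every fixed $A\ge C$, it matches the lower bound.

\begin{cor}\label{cor:sharp}
Uniformly for $(\log h)^C\le y\le\exp\left(\frac c6(\log\log h)^3\right)$, we have
\[E^{\pm}(h,y)=hW(u)\exp\left(O(u^{3/5})\right)=h\rho(u)\exp\left(-\left(\frac{\pi^2}{2}+o(1)\right)\frac{u}{\log^2u}\right)\]
as $h\to\infty$.
\end{cor}

We can also describe the intervals with a large error term. Let $\xi>0$ be defined by $e^\xi=1+u\xi$, and put $\alpha:=1-\xi/\log y$, so that $\sum_{p\le y}p^{-\alpha}\sim u$.

\begin{thm}\label{thm:inverse}
Fix a sufficiently small $\eta>0$, and assume \eqref{Equ:range} with $C$ and $h$ large in terms of $\eta$. If
\[|E(x,h,y)|\ge h\rho(u)\exp\left(-\frac{\eta}{50}\cdot\frac{u\log u}{\log y}\right),\]
then there are coprime integers $r$ and $s\ge1$ such that
\[s+\frac{|r|}{h}\le e^{\eta u}\qquad\text{and}\qquad\sum_{\substack{p\le y\\ p\,\nmid\, sx-r}}p^{-\alpha}\le\eta u.\]
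\end{thm}

Maier's construction places $x$ near a multiple of a product of many small primes. Theorem \ref{thm:inverse} says that, apart from allowing a small denominator, there is no other way to produce an irregularity of this size. Our results do not cover fixed $u$; see Remark \ref{rmk:limit}.

\section{Lower Bounds for $E^\pm(h,y)$}\label{S:Lower}
In this section we treat intervals near the origin by standard methods, in a form that will also be used in Section \ref{S:Deduction}. From now on we assume (\ref{Equ:range}) with $C$ and $h$ large, so that
\begin{equation}\label{Equ:sizes}
C^2\log y\le u\le\log h\le\min\left(u^2,y^{1/C}\right).
\end{equation}
Implied constants do not depend on $C$, and $o(1)$ refers to $h\to\infty$. Put
\[I(z):=\int_0^z\frac{e^t-1}{t}\,dt,\qquad B(z):=-\frac{e^{-\gamma-I(z)}}{z}.\]
By \cite[Theorem III.6.7]{T}, the Laplace transform of $\omega$ satisfies $\widehat\omega(-z)=B(z)-1$, and
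\begin{equation}\label{Equ:BJ}
B(z)=\exp\left(\int_0^\infty\frac{e^{z-t}}{t-z}\,dt\right)\qquad(z\notin[0,\infty)).
\end{equation}
Integration by parts gives, for $\Re z\ge2$,
\begin{equation}\label{Equ:I}
I(z)=\frac{e^z}{z}\left(1+\frac1z+\frac2{z^2}+O\left(\frac1{|z|^{3}}\right)\right)+O(\log|z|).
\end{equation}
We have $\xi=\log(u\log u)+o(1)$. Let $z_0=\xi_0+i\tau_0$ be the root of $e^z=-uz$ with $\xi_0=\xi+o(1)$ and $\tau_0=\pi+o(1)$. Then $I(\xi)\sim I(\xi_0)\sim -I(z_0)\sim u$, and so $|B(z_0)|=e^{(1+o(1))u}$. We shall use the classical formula $\rho(u)\sim e^{\gamma-u\xi+I(\xi)}/\sqrt{2\pi u}$ from \cite[Chapter III.5]{T}, and Hildebrand's formula \cite{H} in the form given by Weingartner \cite[Theorem 1]{W}:
\[\omega(u)-e^{-\gamma}=2\Re\,\Theta(u)+O\left(\frac{|\Theta(u)|}{u}\right),\qquad \Theta(u):=\frac{e^{-uz_0}B(z_0)}{\sqrt{2\pi u(1-1/z_0)}}.\]
Since $z_0$ is a critical point of $e^{-uz}B(z)$, we have $\Theta'(u)/\Theta(u)=-z_0+O(1/u)$. It follows that $W(u)=|\Theta(u)|u^{O(1)}$, and that there are $v^\pm\in[u+1,u+4]$ with
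\begin{equation}\label{Equ:osc}
\pm\left(\omega(v)-e^{-\gamma}\right)\ge W(u)u^{-O(1)}\qquad(v^\pm\le v\le v^\pm+1/4).
\end{equation}

Put $\beta:=1-\alpha=\xi/\log y$ and $\sigma:=1-\xi_0/\log y$. Both $\beta$ and $1-\sigma$ are at most $2/C$, and $p^{-\sigma}\sim p^{-\alpha}$ uniformly for $p\le y$. Let $\cP$ be the set of primes up to $y$. For $\cS\subseteq\cP$ we write
\[m(\cS):=\sum_{p\in\cS}p^{-\alpha},\qquad Z(\cS):=\prod_{p\in\cS}\left(1+p^{-\alpha}\right)\asymp e^{m(\cS)},\qquad Q(\cS):=\prod_{p\in\cS}\left(1-\frac1p\right),\]
and $Z:=Z(\cP)$. We denote by $P(\cS)$ the product of the primes in $\cS$. Rankin's trick gives
\begin{equation}\label{Equ:Rankin}
\sum_{\substack{d\mid P(\cS)\\ d\le M}}1\le M^\alpha Z(\cS),\qquad\sum_{\substack{d\mid P(\cS)\\ d>M}}\frac1d\le M^{-\beta}Z(\cS).
\end{equation}
An integer $n$ with $0<|n|\le h^3$ has at most $5\log h$ prime factors, so (\ref{Equ:sizes}) yields
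\begin{equation}\label{Equ:few}
\sum_{p\mid n}\left(p^{-\alpha}+p^{-\sigma}\right)\ll u^{1/10}.
\end{equation}

\begin{lem}\label{Lem:primes}
If $\Re w\in\{\alpha,\sigma\}$, $|\Im w|\le1$ and $z=(1-w)\log y$, then
\begin{equation}\label{Equ:Euler}
\sum_{p\le y}p^{-w}=I(z)+O(\log u),\qquad\zeta(w)\prod_{p\le y}\left(1-p^{-w}\right)=B(z)\left(1+O(y^{-1/20})\right).
\end{equation}
Moreover, $\sum_{p\le y}p^{-\alpha}\log p=\log h+O(1)$. If $\chi$ is a character to a modulus $q\le h$, if $|t|\le h^4$, and if $\chi$ is nonprincipal or $|t|\ge1$, then
\begin{equation}\label{Equ:char}
\Big|\sum_{p\le y}\chi(p)p^{-\sigma-it}\Big|\le\frac u8.
\end{equation}
\end{lem}
\begin{proof}
By (\ref{Equ:QRH}) we have $\pi(v)=\li(v)+O(v^{0.9})$. The estimates for the two sums without characters follow by partial summation, since $\log\log y\le\log u$ and $(y^\beta-1)/\beta=\log h$. For $\Re w>1$, the logarithm of the product in (\ref{Equ:Euler}), including the factor $\zeta(w)$, equals
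\[\int_y^\infty\frac{dv}{v^w\log v}+\int_y^\infty v^{-w}\,d(\pi(v)-\li(v))+\sum_{p>y}\sum_{k\ge2}\frac1{kp^{kw}}.\]
The exponential of the first term is $B(z)$ by (\ref{Equ:BJ}). The other terms continue analytically to $\Re w>0.9$ and are $O(y^{-1/20})$ at the points in question. This proves (\ref{Equ:Euler}).

Next, (\ref{Equ:QRH}) and Perron's formula give, for $v\le y$,
\[\sum_{p\le v}\chi(p)p^{-it}\log p=1_{\chi=\chi_0}\frac{v^{1-it}}{1-it}+O\left(v^{0.9}\log^2h\right).\]
We use this for $v\ge v_0:=(\log h)^{40}$ and estimate the primes below $v_0$ trivially. The sum in (\ref{Equ:char}) is then $1_{\chi=\chi_0}\int_{v_0}^yv^{-\sigma-it}\,dv/\log v+o(u)$. For $|t|\ge1$, integration by parts bounds the integral by $O(y^{1-\sigma}/\log y)+o(u)=O(u/C)+o(u)$.
\end{proof}

In particular, $m(\cP)\sim u$, and
\begin{equation}\label{Equ:scales}
h^\alpha Z=h\rho(u)u^{O(1)},\qquad h^\sigma|B(z_0)|=hW(u)u^{O(1)}.
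\end{equation}
The next lemma shows that omitting primes from the Euler product cannot make it much larger than $|B(z_0)|$.

\begin{lem}\label{Lem:max}
We have $|B(\xi_0+i\tau)|\le|B(z_0)|$ for all real $\tau$. For all $\cS\subseteq\cP$ and $|t|\le1$,
\[\prod_{p\in\cS}\left|1-p^{-\sigma-it}\right|\le|B(z_0)|\exp\left(O(u^{0.55})\right).\]
\end{lem}
\begin{proof}
Let $z=\xi_0+i\tau$ with $\tau\ge0$. The quantity $\phi:=\tau-\arg z$ increases with $\tau$. Since $B'(z)/B(z)=-e^z/z$, we have
\[\frac{d}{d\phi}\log|B(z)|=\frac{e^{\xi_0}\sin\phi}{|z|-\xi_0/|z|}.\]
The denominator is increasing, so the maximum is attained at $\phi=\pi$, which is the point $z_0$.

For the second assertion we may take $t\ge0$ and $\tau=t\log y$. The logarithm of the product is at most $\Sigma+O(1)$, where $\Sigma:=\sum_{p\le y}p^{-\sigma}\max(0,-\cos(t\log p))$. Suppose first that $|\tau-\pi|\le0.1$. Then $\cos(t\log p)\le0$ for $y^{0.52}\le p\le y$, and the sum of $p^{-\sigma}$ over $p<y^{0.52}$ is $O(u^{0.55})$. Hence $\Sigma=\log|B(z)|+O(u^{0.55})$ by (\ref{Equ:Euler}), which suffices.

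Otherwise, put $\Delta(z):=I(\xi_0)+\Re I(z)$. The inequality $\max(0,-\cos\theta)\le(1-\cos\theta)/2$ gives
\[\Sigma\le I(\xi_0)-\tfrac12\Delta(z)+O(\log u),\qquad\text{whereas}\qquad\log|B(z_0)|=I(\xi_0)-\Delta(z_0)+O(\log u).\]
From (\ref{Equ:I}) and $e^{z_0}=-uz_0$ we obtain $\Delta(z_0)=(\pi^2/2+o(1))u/\xi^2$. If $\tau\le2\pi$, then $\Delta(z)=(1+\cos\tau+o(1))u\gg u$. If $2\pi\le\tau\le\log y$, then $|I(z)|\le I(\xi_0)(\xi_0/|z|+O(\xi^{-3}))$, so that $\Delta(z)\ge(2\pi^2+o(1))u/\xi^2$. In both cases $\Delta(z)\ge2\Delta(z_0)$, as required.
\end{proof}

\begin{lem}\label{Lem:Perron}
Let $\cS\subseteq\cP$ with $m(\cP\setminus\cS)\le u/10$, let $\chi$ be a character modulo $q\le e^{u/10}$ with $(q,P(\cS))=1$, and let $0\le A<A'\le he^{u/10}$. Then the sum of $\chi(n)$ over the integers $n\in(A,A']$ coprime to $P(\cS)$ is
\[1_{\chi=\chi_0}\Bigg(\frac{\varphi(q)}{q}Q(\cS)(A'-A)+\frac1{2\pi i}\int_{\sigma-i}^{\sigma+i}L(w,\chi_0)\prod_{p\in\cS}\left(1-p^{-w}\right)\frac{A'^{\,w}-A^w}{w}\,dw\Bigg)+O\left(h^\sigma e^{u/2}\right).\]
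\end{lem}
\begin{proof}
Apply Perron's formula, truncated at height $h^4$, to $L(w,\chi)\prod_{p\in\cS}(1-\chi(p)p^{-w})$, and move the contour to $\Re w=\sigma$. The truncation and the horizontal segments contribute $O(1)$, since on these segments $L(w,\chi)\ll qh^2$ and the product is at most $e^{2u}$. On the part of the vertical segment not displayed, (\ref{Equ:char}) shows that the product is at most $e^{u/4}$. The standard mean value estimate $\int_{T\le|t|\le2T}|L(\sigma+it,\chi)|\,dt\ll qT$ holds for $T\ge1$, and $L(\sigma+it,\chi)\ll q$ for $|t|\le1$ when $\chi\ne\chi_0$. This part therefore contributes $\ll qA'^{\,\sigma}e^{u/4}\log h\ll h^\sigma e^{u/2}$.
\end{proof}

We can now give a version of de Bruijn's approximation whose error term is smaller than the oscillation of $\omega$.

\begin{prop}\label{Prop:deBruijn}
For integers $R$ with $h\le R\le2hy^4$, we have
\[E(R,h,y)=\frac1{\log y}\int_R^{R+h}\left(\omega\left(\frac{\log v}{\log y}\right)-e^{-\gamma}\right)dv+O\left(hW(u)u^{O(1)}y^{-1/20}\right).\]
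\end{prop}
\begin{proof}
Put $k(w):=\int_R^{R+h}v^{w-1}\,dv$ and $z=(1-w)\log y$. On the line $w=\sigma+it$ we have $k(w)\ll h^\sigma\min(1,y^4/|t|)$. By Laplace inversion, the main term in the proposition equals
\[\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}(B(z)-1)k(w)\,dw.\]
For $|t|\ge1$, the integral in (\ref{Equ:BJ}) is at most $e^{\xi_0}/(|t|\log y)\le u/(4|t|)$ in absolute value, and so $B(z)-1\ll ue^{u/4}/|t|$. Thus the main term is $\frac1{2\pi i}\int_{\sigma-i}^{\sigma+i}B(z)k(w)\,dw+O(h^\sigma e^{u/2})$. By Lemma \ref{Lem:Perron} with $q=1$ and $\cS=\cP$, together with (\ref{Equ:Euler}) and Lemma \ref{Lem:max}, this differs from $E(R,h,y)$ by $O(h^\sigma|B(z_0)|y^{-1/20})$. It remains to apply (\ref{Equ:scales}).
\end{proof}

Taking $R=\lceil y^{v^\pm}\rceil$, and using (\ref{Equ:osc}) and $y\ge u^C$, we obtain $\pm E(R,h,y)\ge hW(u)u^{-O(1)}$. This is the lower bound in Theorem \ref{thm:main}.

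\section{An Inverse Theorem for the Remainders in Legendre's Formula}\label{S:Inverse}
Write $e(\theta):=e^{2\pi i\theta}$, and let $\nu(n)$ be the number of prime factors of a squarefree integer $n$. Throughout this section $X$ is an arbitrary integer and $f$ is a multiplicative function with $|f|\le1$. We shall show that $\sum f(d)e(X/d)$, taken over divisors of $P(y)$, can be large only when $X$ behaves like a rational number of small height.

It is convenient to use the language of probability. Put $\pi_p:=1/(1+p^\alpha)$, and let $d$ be the random divisor of $P(y)$ that contains each $p$ independently with probability $\pi_p$. Thus $d$ takes the value $n\mid P(y)$ with probability $n^{-\alpha}/Z$, and $\E\log d=\log h+O(1)$. We say that an event is \emph{typical} if it fails with probability $O(e^{-c_0u})$ for some absolute constant $c_0>0$. Suppose that a random integer $n\mid P(y)$ contains the primes independently and satisfies $\E\log n\ll\log h$. Then Bernstein's inequality shows that typically $|\log n-\E\log n|\le\epsilon\log h$, for any absolute constant $\epsilon>0$.

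The argument rests on the identity $X/d=k\cdot X/(kd)$. We embed $d$ in a slightly larger random integer, so that averaging over denominators becomes averaging over numerators. We do this twice. The first step shows that a large sum forces certain fractions into a very small subset of $\R/\Z$, and the second shows that this can happen only for a Diophantine reason. The small subset is supplied by the following lemma.

\begin{lem}\label{Lem:divisors}
Let $\cQ$ be a set of primes in $(\sqrt y,y]$, and suppose that $\lambda:=\sum_{p\in\cQ}\pi_p$ satisfies $C\log y\le\lambda\le u$. Let $b\mid P(\cQ)$ contain each $p\in\cQ$ independently with probability $2\pi_p$. With probability at least $1-e^{-\lambda/200}$, we have $b\le y^{3\lambda}$ and, for every choice of coefficients $|a_k|\le1$,
\[\operatorname{meas}\Big\{\theta\in\R/\Z\colon\Big|2^{-\nu(b)}\sum_{k\mid b}a_ke(k\theta)\Big|\ge e^{-\lambda/200}\Big\}\le y^{-\lambda/200}.\]
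\end{lem}
\begin{proof}
By Chernoff's inequality, $j:=\nu(b)$ lies in $[\lambda,3\lambda]$ with probability at least $1-2e^{-\lambda/6}$. Fix such a $j$. Let $p_1,\dots,p_j$ be independent random elements of $\cQ$, with probabilities proportional to $2\pi_p/(1-2\pi_p)$. Each of these probabilities is at most $y^{-1/3}$, so the $p_i$ are distinct with probability at least $1/2$. Conditionally on their being distinct, $p_1\cdots p_j$ has the distribution of $b$ given $\nu(b)=j$.

Put $\ell:=2\lfloor(\log y)/40\rfloor$, $T_0(\theta):=e(\theta)$ and $T_i(\theta):=T_{i-1}(\theta)+T_{i-1}(p_i\theta)$. We shall estimate
\[M_i:=\E\left(1_{p_1,\dots,p_i\text{ distinct}}\int_0^1|T_i|^{2\ell}\right)\]
recursively. For $a,a'\ge0$ we have
\begin{equation}\label{Equ:twopoint}
(a+a')^{2\ell}\le(3/2)^{2\ell}\left(a^{2\ell}+a'^{\,2\ell}\right)+5^\ell(aa')^\ell,
\end{equation}
as one sees by considering whether $a/2\le a'\le2a$. Fix distinct $p_1,\dots,p_{i-1}$ and let $G:=|T_{i-1}|^\ell$. Since $\ell$ is even, $G$ is a trigonometric polynomial of degree at most $\ell y^j$. A nonzero frequency $n$ of $G$ has at most $2j+2$ prime factors in $\cQ$, so $\PP(p_i\mid n)\le y^{-1/4}$. By the Cauchy--Schwarz inequality,
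\begin{align*}
\E_{p_i}\int_0^1G(\theta)G(p_i\theta)\,d\theta&=\widehat G(0)^2+\E_{p_i}\sum_{n\ne0}\widehat G(-p_in)\widehat G(n)\\
&\le\widehat G(0)^2+\|G\|_2\Big(\sum_{n\ne0}|\widehat G(n)|^2\,\PP(p_i\mid n)\Big)^{1/2}\le\widehat G(0)^2+5^{-\ell}\|G\|_2^2.
\end{align*}
As $\int_0^1|T_{i-1}|^2=2^{i-1}$, the inequalities of H\"older and Young give
\[\widehat G(0)^2\le\left(\|G\|_2^2\right)^{\frac{\ell-2}{\ell-1}}\left(2^{i\ell}\right)^{\frac1{\ell-1}}\le5^{-\ell}\|G\|_2^2+5^{\ell(\ell-2)}2^{i\ell}.\]
Combining these estimates with (\ref{Equ:twopoint}), we find that $M_i\le3(9/4)^\ell M_{i-1}+5^{\ell^2}2^{i\ell}$. By induction,
\[M_j\le5^{\ell^2}\left(4(9/4)^\ell\right)^j\le1.6^{2\ell j},\]
where we have used $j\ge C\log y$. Markov's inequality now shows that
\[\int_0^1\Big|\sum_{k\mid b}e(k\theta)\Big|^{2\ell}d\theta\le1.7^{2\ell j}\]
with conditional probability at least $1-2(16/17)^{2\ell j}\ge1-e^{-\lambda}$. Since $2\ell$ is an even integer, inserting the coefficients $a_k$ cannot increase this integral. Hence $|\sum_{k\mid b}a_ke(k\theta)|<1.8^j\le2^je^{-\lambda/200}$ outside a set of measure at most $(17/18)^{2\ell j}\le y^{-\lambda/200}$.
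\end{proof}

\begin{prop}\label{Prop:coarse}
There is an absolute constant $\delta_0>0$ with the following property. If $|\E f(d)e(X/d)|\ge e^{-\delta_0u}$, then there are coprime integers $r,s$ with $1\le s\le h^{0.01}$ and $|r|\le h^{1.01}$ such that
\begin{equation}\label{Equ:coarse}
\sum_{\substack{p\le y\\ p\,\nmid\,sX-r}}\pi_p\log p\le\frac18\log h.
\end{equation}
\end{prop}
\begin{proof}
Let $L:=10^6$, $\kappa:=10^{-9}$, $c_1:=1/40000$ and $Y:=h^\kappa$. The constant $\delta_0$ will be small in terms of $L$, $\kappa$, and the constants in the finitely many typical events below, none of which depends on $\delta_0$.

The primes up to $\sqrt y$ contribute $o(u)$ to $\sum\pi_p$. We may therefore choose $\cQ$ as in Lemma \ref{Lem:divisors} with $0\le\lambda-\kappa u/200\le1$. Let $\cP':=\cP\setminus\cQ$ and $d':=(d,P(\cP'))$. The remaining factor $d/d'$ has the distribution of $b/k$, where $b$ is as in the lemma and $k$ is a uniformly chosen divisor of $b$. Consequently,
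\[\E f(d)e(X/d)=\E_b\,\E_{d'}f(d')S_b\left(\frac{X}{bd'}\right),\qquad S_b(\theta):=2^{-\nu(b)}\sum_{k\mid b}f(b/k)e(k\theta).\]
Since $|S_b|\le1$, we can fix a value of $b$ which satisfies the conclusion of the lemma and for which
\begin{equation}\label{Equ:biased}
\PP\left(\frac{X}{bd'}\in\cB\right)\ge\frac{e^{-\delta_0u}}4,\qquad\text{where}\quad\cB:=\left\{\theta\in\R/\Z\colon|S_b(\theta)|\ge\frac{e^{-\delta_0u}}4\right\}.
\end{equation}
Note that $b\le Y^{0.02}$. Divide $\R/\Z$ into $N_0:=\lceil Y^{0.03}\rceil$ equal arcs, and let $\cB^*$ be the union of the arcs which come within $1/N_0$ of $\cB$. Since $|S_b'|\le2\pi b$, we have $|S_b|\ge e^{-\lambda/200}$ on $\cB^*$. Hence $\cB^*$ has measure at most $y^{-\lambda/200}\le Y^{-c_1}$.

We now enlarge $d'$. Let $D\mid P(\cP')$ contain each prime independently with probability $\pi_p/(1-\kappa)$. Given $D$, choose divisors $n_1,\dots,n_L$ of $D$ independently, each containing each prime of $D$ independently with probability $\kappa$. Every $D/n_i$ has the distribution of $d'$. Put $\theta:=X/(bD)$. Applying Jensen's inequality to the conditional probability given $D$, we deduce from (\ref{Equ:biased}) that
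\begin{equation}\label{Equ:Jensen}
\PP\left(n_1\theta,\dots,n_L\theta\in\cB\right)\ge\left(e^{-\delta_0u}/4\right)^L.
\end{equation}
Write $n_i=g_iv_i$, where $v_i$ is the product of the primes dividing $n_i$ and no other $n_{i'}$, and put $D_0:=\exp(\E\log D)\le h^{1.01}$. We have $|\E\log n_i-\log Y|\le2\kappa\log Y$ and $\E\log g_i\le L\kappa\,\E\log n_i$. Thus, typically,
\begin{equation}\label{Equ:typical}
D\le D_0Y^{0.01},\qquad g_i\le Y^{0.01},\qquad Y^{0.99}\le v_i\le n_i\le Y^{1.01}\qquad(1\le i\le L).
\end{equation}

Call $\vartheta\in\R/\Z$ \emph{major} if $\|s_0\vartheta\|\le Y^{-0.9}$ for some positive integer $s_0\le Y^{0.05}$, and \emph{minor} otherwise. Let $\vartheta$ be minor and let $g\le Y^{0.01}$. By Dirichlet's theorem, $|qg\vartheta-a|\le Y^{-0.9}$ for some coprime $a,q$ with $1\le q\le Y^{0.9}$, and necessarily $q>Y^{0.04}>N_0$. As $v$ runs through $q$ consecutive integers, $vg\vartheta$ therefore visits each of our arcs $O(q/N_0)$ times. It follows that
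\begin{equation}\label{Equ:minor}
\sum_{\substack{Y^{0.99}\le v\le Y^{1.01}\\ vg\vartheta\in\cB^*}}v^{-\alpha}\ll Y^{2\beta-c_1}\log Y,
\end{equation}
which is less than $Y^{-c_1/2}$ when $C$ is large.

Choose at most $2Y^2$ minor points $\vartheta$ such that every minor point is within $Y^{-2}$ of one of them. If $\theta$ is minor, (\ref{Equ:typical}) holds and all the $n_i\theta$ lie in $\cB$, then all the $v_ig_i\vartheta$ lie in $\cB^*$ for one of the chosen $\vartheta$. Conditionally on $g_1,\dots,g_L$, the primes $p\nmid g_1\cdots g_L$ remain independent, and each divides a given $v_i$ with probability at most $p^{-\alpha}$. So each possible value of $(v_1,\dots,v_L)$ has conditional probability at most $(v_1\cdots v_L)^{-\alpha}$. By (\ref{Equ:minor}), the event just described has probability at most $2Y^{2-c_1L/2}\le Y^{-1}$. Comparing this with (\ref{Equ:Jensen}), we conclude that
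\begin{equation}\label{Equ:major}
\PP\left(\theta\text{ is major and }D\le D_0Y^{0.01}\right)\ge e^{-2L\delta_0u}.
\end{equation}

It remains to extract a single rational number from (\ref{Equ:major}). Say that a reduced fraction $r/s$ \emph{fits} a squarefree integer $n$ if
\[1\le s\le Y^{0.05},\qquad|r|\le D_0Y^{-0.87},\qquad\frac{n}{(n,sX-r)}\le Y^{0.05}.\]
Such a fraction also fits every divisor of $n$. On the event in (\ref{Equ:major}) we have $s_0X\equiv r_0\pmod D$ with $s_0\le Y^{0.05}$ and $|r_0|\le bDY^{-0.9}$, and the reduced form of $r_0/s_0$ fits $D$.

Write $D=D_1D_2$, placing each prime of $D$ in $D_2$ independently with probability $\kappa/2$. Typically $D_0Y^{-0.6}\le D_1\le h^2$. At most one fraction fits such a $D_1$. Indeed, if $r/s$ and $r'/s'$ both do, then $rs'-r's=s(s'X-r')-s'(sX-r)$ has a divisor at least $D_0Y^{-0.7}$ and absolute value at most $2D_0Y^{-0.82}$, so it vanishes.

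Suppose that the proposition fails. Condition on a typical value of $D_1$ which is fitted by some $r/s$. This fraction violates (\ref{Equ:coarse}). The primes $p\in\cP'$ not dividing $D_1$ enter $D_2$ independently, with probabilities between $\kappa\pi_p/2$ and $\pi_p$. By (\ref{Equ:few}) and our choice of $\cQ$,
\[\E\left(\log\frac{D_2}{(D_2,sX-r)}\,\Big|\,D_1\right)\ge\frac\kappa2\left(\frac18-\kappa\right)\log h\ge0.06\log Y.\]
So typically $r/s$ does not fit $D_2$. Hence typically no fraction fits $D$, which contradicts (\ref{Equ:major}) if $\delta_0$ is small enough.
\end{proof}

Once a rational number has been found, the phase can be written with a small modulus, and a classical bilinear estimate improves all the parameters.

\begin{prop}\label{Prop:fine}
Fix a sufficiently small $\delta>0$, and let $C$ and $h$ be large in terms of $\delta$. Suppose that $he^{-u}\le M\le he^u$, that $M<M'\le2M$, and that
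\begin{equation}\label{Equ:large}
\Bigg|\sum_{\substack{n\mid P(y)\\ M<n\le M'}}f(n)e(X/n)\Bigg|\ge M^\alpha Ze^{-\delta u}.
\end{equation}
Then there are coprime integers $r$ and $s\ge1$ with $s+|r|/M\le e^{8\delta u}$ such that $\cP_1:=\{p\in\cP\colon p\nmid sX-r\}$ satisfies $m(\cP_1)\le2\delta u$.
\end{prop}
\begin{proof}
Perron's formula on the line $\Re w=\alpha$, truncated at height $h^3$, yields a real $t$ with $|\E f(d)d^{-it}e(X/d)|\gg e^{-\delta u}/\log h$. Let $r,s$ be given by Proposition \ref{Prop:coarse}, and put $a:=sX-r$ and $\cP_0:=\cP\setminus\cP_1$. In (\ref{Equ:large}) we write $n=d_0d_1$ with $d_i\mid P(\cP_i)$. By (\ref{Equ:coarse}), typically $(d,P(\cP_1))\le h^{1/7}$. So the number of terms with $d_1>h^{1/7}$ is $O(M^\alpha Ze^{-2\delta u})$.

Fix $d_1\le h^{1/7}$, and set $q:=sd_1$, $T:=1+|r|/(sM)$ and $K:=qT\le h^{1/6}$. Then $(ad_0,q)=1$ and $d_0\mid a$, so that
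\[e\left(\frac{X}{d_0d_1}\right)=e\left(\frac{a\overline{d_0}}{q}+\frac{r}{qd_0}\right),\]
where the bar denotes inversion modulo $q$. Suppose that $K>e^{8\delta u}$. List the prime factors of $d_0$ in increasing order, let $n_1$ be the shortest initial product exceeding $K$, and define $n_2$ in the same way from $d_0/n_1$. This is possible since $d_0>(Ky)^2$, and it gives $d_0=n_1n_2k$ with $K<n_1,n_2\le Ky$.

Fix $k$, the largest prime factor of $n_1$, and dyadic ranges $N_i<n_i\le2N_i$ with $N_1N_2\asymp M/(d_1k)$. The only remaining condition linking $n_1$ and $n_2$ is $M<d_1kn_1n_2\le M'$, which Perron's formula removes at the cost of a factor $O(\log h)$. We are left with sums
\[S=\sum_{n_1}\sum_{n_2}a_{n_1}b_{n_2}\,e(\mathbf x_{n_1}\cdot\mathbf y_{n_2}),\qquad\mathbf x_{n}=\left(\overline n,\frac{N_1}{n}\right),\quad\mathbf y_{n}=\left(\left\{\frac{a\overline{kn}}{q}\right\},\frac{r}{qkN_1n}\right),\]
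where $0\le\overline n<q$ and the coefficients are bounded by $1$ and supported on integers coprime to $q$. The coordinates of $\mathbf x_{n_1}$ are bounded by $(X_1,X_2)=(q,1)$, and those of $\mathbf y_{n_2}$ by $(Y_1,Y_2)$, where $Y_1=1$ and $Y_2\asymp T$. The double large sieve \cite[Lemma 2.4]{BI} states that
\[|S|^2\ll(1+X_1Y_1)(1+X_2Y_2)R_1R_2.\]
Here $R_1$ counts the pairs of points $\mathbf x$ whose $j$th coordinates differ by at most $1/(2Y_j)$ for $j=1,2$, and $R_2$ is defined likewise for the points $\mathbf y$, with $1/(2X_j)$. A pair counted by $R_i$ satisfies $n\equiv n'\pmod q$ and $|n-n'|\ll N_i/T$. Hence $R_i\ll N_i^2/K$, and $S\ll N_1N_2K^{-1/2}\le y^2K^{3/2}$.

By (\ref{Equ:Rankin}) there are at most $(2M/(d_1K^2))^\alpha Z(\cP_0)$ values of $k$. The contribution of our $d_1$ is therefore
\[\ll(M/d_1)^\alpha Z(\cP_0)\,y^3(\log h)^3K^{2\beta-1/2}\ll(M/d_1)^\alpha Z(\cP_0)e^{-2\delta u},\]
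by (\ref{Equ:sizes}). The sum of this over $d_1\mid P(\cP_1)$ is $O(M^\alpha Ze^{-2\delta u})$.

Thus at least $M^\alpha Ze^{-\delta u}/2$ terms have $K=d_1(s+|r|/M)\le e^{8\delta u}$. In particular, $s+|r|/M\le e^{8\delta u}$. On the other hand, the number of such terms is at most
\[(2M)^\alpha Z(\cP_0)\sum_{d_1\le e^{8\delta u}}d_1^{-\alpha}\ll M^\alpha Z(\cP_0)\,ue^{8\beta\delta u}.\]
It follows that $Z(\cP_1)\ll ue^{(1+8\beta)\delta u}$, and so $m(\cP_1)\le2\delta u$.
\end{proof}

\section{Deduction of Theorems \ref{thm:main} and \ref{thm:inverse} and Corollary \ref{cor:sharp}}\label{S:Deduction}
For integers $X$ and $N\ge1$ and a set $\cS\subseteq\cP$, put
\[E(X,N;\cS):=\#\{X<n\le X+N\colon(n,P(\cS))=1\}-NQ(\cS).\]
We call a reduced fraction $r/s$ with $s\ge1$ an \emph{$\eta$-center} of $(X,N)$ if
\[s+|r|/N\le e^{\eta u}\qquad\text{and}\qquad m(\{p\in\cP\colon p\nmid sX-r\})\le\eta u.\]
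An interval without a center is well distributed to moduli larger than its length. This gives the following estimate.

\begin{prop}\label{Prop:nocenter}
Fix a sufficiently small $\delta>0$, and let $C$ and $h$ be large in terms of $\delta$. If $he^{-u/2}\le N\le h$ and $(X,N)$ has no $40\delta$-center, then for every $\cS\subseteq\cP$ we have
\[E(X,N;\cS)\ll N^\alpha\left(Z(\cS)e^{-\delta\beta u}+Ze^{-\delta u}\right).\]
\end{prop}
\begin{proof}
In this proof $d$ runs over the divisors of $P(\cS)$. Let $H:=e^{\delta u}\ge y^2$ and $D:=NH$. If some $p\in\cS$ divides $n$, then pairing $d$ with $pd$ shows that $|\sum_{d\mid n,\,d\le D}\mu(d)|$ is at most the number of $d\mid n$ with $D<d\le Dy$. Write $N/d+r_d$ for the number of multiples of $d$ in $(X,X+N]$. Summing over $n$, we obtain
\begin{equation}\label{Equ:truncate}
|E(X,N;\cS)|\le\Big|\sum_{d\le D}\mu(d)r_d\Big|+\Big|\sum_{D<d\le Dy}r_d\Big|+2N\sum_{d>D}\frac1d.
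\end{equation}
By (\ref{Equ:Rankin}), the last term is at most $2N^\alpha Z(\cS)H^{-\beta}$, and the terms with $d\le N/H^2$ contribute at most $N^\alpha Z/H$.

Split the remaining terms into ranges $M<d\le M'\le2M$. We have $r_d=\psi(X/d)-\psi((X+N)/d)$, where $\psi(t):=\{t\}-1/2$. By Vaaler's theorem \cite{V}, for $J:=\lfloor H^4\rfloor$ there are coefficients $a_j\ll1/|j|$ and $b_j\ll1/J$ such that
\[\Big|\psi(t)-\sum_{0<|j|\le J}a_je(jt)\Big|\le\sum_{|j|\le J}b_je(jt)\qquad(t\in\R).\]
So each range contributes $\ll M^\alpha ZH^{-4}+u\max|\sum_{M<d\le M'}f(d)e(jX'/d)|$, where the maximum is taken over $1\le j\le J$, $f\in\{1,\mu\}$ and $X'\in\{X,X+N\}$.

Suppose that one of these sums has absolute value at least $M^\alpha ZH^{-4}$. We apply Proposition \ref{Prop:fine} with $4\delta$ in place of $\delta$, setting $f(p)=0$ for $p\notin\cS$. It gives $r',s'$ with $s'+|r'|/M\le H^{32}$ such that $p\mid s'jX'-r'$ for all $p\in\cP$ outside a set $\cP_1$ with $m(\cP_1)\le8\delta u$. Put $s:=js'$ and $r:=r'-s(X'-X)$. Then $s+|r|/N\le3H^{36}$. By (\ref{Equ:few}), the reduced form of $r/s$ is a $40\delta$-center of $(X,N)$, contrary to our hypothesis. Hence each range contributes $O(uM^\alpha ZH^{-4})$, and the total over $M\le NHy$ is $O(N^\alpha Z/H)$.
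\end{proof}

To prove Theorem \ref{thm:inverse}, we take $\delta=\eta/40$. If $(x,h)$ has no $\eta$-center, then Proposition \ref{Prop:nocenter} and (\ref{Equ:scales}) give $E(x,h,y)\ll h\rho(u)u^{O(1)}e^{-\eta\beta u/40}$. Since
\begin{equation}\label{Equ:absorb}
\beta u\ge\frac{u\log u}{\log y}\ge C^2\log u,
\end{equation}
this is incompatible with the hypothesis of the theorem when $C$ is large.

We turn to the upper bound in Theorem \ref{thm:main}. Fix a small absolute constant $\delta\le10^{-3}$ for which Proposition \ref{Prop:nocenter} holds. By Theorem \ref{thm:inverse}, we may assume that $(x,h)$ has a $(\delta/2)$-center $r/s$. Put $a:=sx-r$, let $\cP_0$ be the set of primes in $\cP$ dividing $a$, and let $\cP_1:=\cP\setminus\cP_0$. We have no information about $x$ modulo the primes of $\cP_1$, so we remove them by an identity of Buchstab type.

Let $G:=e^{40\delta u}$, and write $P^-(d)$ for the least prime factor of $d$. Let $\mathcal D$ be the set of $d\mid P(\cP_1)$ with $d/P^-(d)\le G<d$. Each divisor of $P(\cP_1)$ exceeding $G$ is uniquely the product of some $d\in\mathcal D$ and of primes smaller than $P^-(d)$. With $\cS_d:=\cP_0\cup\{p\in\cP_1\colon p<P^-(d)\}$, inclusion-exclusion therefore gives
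\begin{equation}\label{Equ:Buchstab}
E(x,h,y)=\sum_{\substack{d\mid P(\cP_1)\\ d\le G}}\mu(d)E_d(\cP_0)+\sum_{d\in\mathcal D}\mu(d)E_d(\cS_d),
\end{equation}
where
\[E_d(\cS):=\#\{x<n\le x+h\colon d\mid n,\ (n,P(\cS))=1\}-\frac hdQ(\cS).\]
The same factorization shows that $\sum_{d\in\mathcal D}d^{-\alpha}Z(\cS_d)\le Z$. Note also that $(a,sd)=1$ for all $d\mid P(\cP_1)$.

Consider first $d\in\mathcal D$, so that $G<d\le Gy$. With $X_d:=\lfloor x/d\rfloor$ and $N_d:=\lfloor h/d\rfloor$, we have $E_d(\cS_d)=E(X_d,N_d;\cS_d)+O(1)$. We claim that $(X_d,N_d)$ has no $40\delta$-center. Suppose that $r'/s'$ is one, and put $r^*:=sdX_d-a$, so that $|r^*|\le|r|+sd$ and $(r^*,sd)=1$. Since $s'\le G<sd$, the integer
\[s'r^*-sdr'=sd(s'X_d-r')-s'a\]
is nonzero. Its absolute value is at most $h^2$, and it is divisible by all the primes in a set $\cS\subseteq\cP$ with $m(\cS)\ge m(\cP)-41\delta u$. This contradicts (\ref{Equ:few}) and proves the claim. By Proposition \ref{Prop:nocenter}, the second sum in (\ref{Equ:Buchstab}) is
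\begin{equation}\label{Equ:second}
\ll Gy+\sum_{d\in\mathcal D}\left(\frac hd\right)^\alpha\left(Z(\cS_d)e^{-\delta\beta u}+Ze^{-\delta u}\right)\ll h^\alpha Z\left(e^{-\delta\beta u}+e^{-\delta u/2}\right),
\end{equation}
where we have used $Z(\cP_1)\le e^{\delta u/2}$.

Now let $d\le G$ and $q:=sd\le e^{u/10}$. The substitution $k=sn-a$ maps the integers counted in $E_d(\cP_0)$ bijectively to the integers $k\in(r,r+sh]$ with $k\equiv-a\pmod q$ and $(k,P(\cP_0))=1$. We detect the congruence by characters modulo $q$, and apply Lemma \ref{Lem:Perron} to the positive and the negative $k$ separately. The residues add up to $hQ(\cP_0)/d$. In the remaining integrals we have $|(A'^{\,w}-A^w)/w|\le\int_A^{A'}v^{\sigma-1}\,dv\ll(sh)^\sigma$, and $|L(w,\chi_0)|\le\exp(O(u^{1/10}))$ by (\ref{Equ:few}). Lemma \ref{Lem:max} then yields
\[E_d(\cP_0)\ll\frac{(sh)^\sigma}{\varphi(sd)}|B(z_0)|\exp\left(O(u^{0.55})\right)+h^\sigma e^{u/2}.\]
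Since $s/\varphi(sd)\ll u/d$ and $Ge^{u/2}\le|B(z_0)|$, the first sum in (\ref{Equ:Buchstab}) is
\[\ll h^\sigma|B(z_0)|\exp\left(O(u^{0.55})\right).\]
Together with (\ref{Equ:second}), (\ref{Equ:scales}) and (\ref{Equ:absorb}), this proves Theorem \ref{thm:main} with $c=\delta/100$.

Finally, in the range of Corollary \ref{cor:sharp} we have $\log u\sim\log\log h$, and so $cu\log u/\log y\ge(6+o(1))u/\log^2u$. Since $6>\pi^2/2$, the corollary follows from Theorem \ref{thm:main} and (\ref{Equ:W}).

\begin{rmk}\label{rmk:general}
No argument using only the bounds $|r_d|\le1$ can prove Theorem \ref{thm:main}. For either choice of sign, the weights
\[a_n:=\frac{hQ(y)}{\varphi(n)}\pm\mu(n)\,\#\{d\le hQ(y)\colon n\mid d\mid P(y)\}\qquad(n\mid P(y))\]
are nonnegative, and for each $d\mid P(y)$ the total weight of the multiples of $d$ is $h/d\pm\mu(d)1_{d\le hQ(y)}$. The sifted weight $a_1$ differs from $hQ(y)$ by the number of divisors of $P(y)$ up to $hQ(y)$. By \cite{HT,IT} and Lemma \ref{Lem:primes}, this number is $h\rho(u)u^{O(1)}$ in the range (\ref{Equ:range}). Conversely, (\ref{Equ:truncate}) with $D=h/y$ bounds the error by $h\rho(u)u^{O(1)}$ for every nonnegative sequence with $|r_d|\le1$.
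\end{rmk}

\begin{rmk}\label{rmk:limit}
Section \ref{S:Inverse} saves a constant factor for each prime factor of the modulus, and so extends the level of distribution from $h$ to $he^{\delta u}$. This is why we need $u$ to be large compared with $\log y$, and why the two bounds in Theorem \ref{thm:main} meet only in the range of Corollary \ref{cor:sharp}. To improve (\ref{Equ:JR}) for fixed $u$ in the same way, one would need to save a power of $y$. We have not obtained such a saving, and Selberg's question for fixed $u$ remains open.
\end{rmk}

\end{document}
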